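# The least degree of a free curve on Fano Fermat hypersurfaces of degree $p^\nu+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of the characteristic. Cheng proved that free rational curves on the Fermat hypersurface of degree $q+1$ in $\mathbf P^{q+1}$ have degree at least $q^{3/2}-q$. No such curve was known for $q\ge5$. We sharpen his bound, extend it to every Fano index, and prove a matching upper bound. In $\mathbf P^{q+i}$, the least degree of a free curve is $q^{3/2}/\sqrt i+O(q)$, with an absolute implied constant. It is exactly $q^{3/2}$ when $i=1$ and $q$ is a square. We also show that all these hypersurfaces are separably rationally connected, answering a question of Shen.

## 1. Introduction

We work over an algebraically closed field $\mathbf k$ of characteristic $p>0$. A nonconstant morphism $\varphi:\mathbf P^1\to X$ is *free* if $\varphi^*\mathcal T_X$ is globally generated, and *very free* if $\varphi^*\mathcal T_X$ is ample. Let $E(n)\le\infty$ be the least $e$ such that every smooth Fano hypersurface of dimension $n$ has a free curve of degree at most $e$.

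For $q=p^\nu$ with $\nu\ge1$, and for $i\ge1$, put
$$X_{q,i}=\{T_0^{q+1}+\dots+T_{q+i}^{q+1}=0\}\subset\mathbf P^{q+i}.$$
This is a smooth Fano hypersurface of dimension $q+i-1$ and index $i$. Let $e(q,i)\le\infty$ be the least degree of a free curve on it.

### Previous results

Cheng [Ch] proved that $\limsup E(n)/n=\infty$ by showing $e(q,1)\ge q^{3/2}-q$. More precisely, a free curve on $X_{q,1}$ of degree $mq+r$, with $0\le r<q$, satisfies $r\le m$ (essentially due to Shen [Sh]) and
$$q+1\le m^2+m+r\quad(r>0),\qquad\qquad q\le m^2+m\quad(r=0).$$
To my knowledge these are the best previous lower bounds for hypersurfaces. Waldron and Witaszek [WW] recently found a smooth Fano fourfold in characteristic $2$ with no free curve. It has $H^1(\mathcal O)\ne0$, so it is not a hypersurface.

In the other direction, Shen [Sh, Question 1.4] asked whether every $X_{q,i}$ has a very free curve. Conduché [Co, Corollaire 3.17] had proved this for $i\ge q-1$. See [BMR] for Fermat hypersurfaces of other degrees in large dimension. In index one, free curves were known only for $q\le4$ (see [Ch]), and $e(4,1)=8$ by [BDENY].

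### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $p$, $q$ and $i\ge1$,*
$$\frac{q^{3/2}}{\sqrt i}-\frac q2\;<\;e(q,i)\;\le\;\frac{q^{3/2}}{\sqrt i}+Cq .$$
*Moreover:*

*(a) A free curve on $X_{q,i}$ of degree $mq+r$, with $0\le r<q$, satisfies $m\ge1$ and*
$$q\le im^2+m-r(m-1).$$

*(b) We have $e(q,1)\ge q\lfloor\sqrt q+\tfrac12\rfloor$. If $q$ is a square, then $e(q,1)=q^{3/2}$.*

Part (b) also improves the finer bounds tabulated in [Ch]:

| $q$ | 7 | 13 | 23 | 31 | 32 |
|---|---|---|---|---|---|
| lower bound in [Ch] | 16 | 41 | 96 | 157 | 163 |
| Theorem 1(b) | 21 | 52 | 115 | 186 | 192 |

**Theorem 2.** *Every $X_{q,i}$ has a very free curve of degree $q^2-q+1$. In particular, it is separably rationally connected.*

Cheng's examples occur only in the dimensions $n=p^\nu$. Theorem 1 shows that every linear bound on $E(n)$ fails for a positive proportion of all dimensions.

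**Corollary 3.** *Fix $A\ge1$ and $1\le\theta<3/2$. There is $c>0$ such that, for all large $Y$, at least $cY^{3-2\theta}$ integers $n\le Y$ satisfy $E(n)>An^\theta$. In particular, $\{n:E(n)>An\}$ has positive lower density.*

We do not raise the exponent $3/2$ in the lower bound for $E(n)$. Theorem 1 shows that these hypersurfaces cannot give a larger one.

The lower bound (§3) refines Cheng's argument. Most of the work lies in the constructions of §§4–7.

## 2. A criterion for freeness

Let $S_n=H^0(\mathbf P^1,\mathcal O(n))$ be the space of polynomials in $t$ of degree at most $n$, with $S_{-1}=0$. **Throughout, $u=t^q$.**

Call a form $F=\sum_{j,l=1}^N b_{jl}T_j^qT_l$ *nondegenerate* if the matrix $(b_{jl})$ is invertible. We use the classical fact that every nondegenerate form becomes $\sum T_j^{q+1}$ after a linear change of variables. This follows from the Lang–Steinberg theorem; see also [Be]. So any nondegenerate form in $q+i+1$ variables defines $X_{q,i}$.

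Let $e\ge1$ and $m=\lfloor e/q\rfloor$. Call a tuple $\varphi=(\varphi_j)\in S_e^N$ *generating* if
$$\sum_j\varphi_jS_{m-1}=S_{e+m-1}.$$
This is an open condition on $\varphi$. The next lemma restates observations of Shen and Cheng.

**Lemma 4.** *(a) If $\varphi$ is generating, then $\sum_j\varphi_j^qS_e=S_{(q+1)e}$.*

*(b) Suppose $F$ is nondegenerate and $F(\varphi)=0$. Then $\varphi$ defines a free curve of degree $e$ on $X=\{F=0\}$ if and only if $\varphi$ is generating. If so, and if $q\nmid e$, the curve is very free.*

*Proof.* A generating tuple has no common zero on $\mathbf P^1$, so we may assume throughout that there is none. Write
$$\mathcal K=\ker\big(\varphi:\mathcal O^N\to\mathcal O(e)\big)\cong\bigoplus_a\mathcal O(-c_a).$$
The tuple is generating if and only if $H^1(\mathcal K(m-1))=0$, that is, all $c_a\le m$. Pulling back by the $q$-power Frobenius and twisting gives
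$$\mathcal E:=\ker\big((\varphi_j^q):\mathcal O(e)^N\to\mathcal O((q+1)e)\big)\cong\bigoplus_a\mathcal O(e-qc_a).$$
Thus $\varphi$ is generating if and only if $\mathcal E$ has no negative summand. In that case $H^1(\mathcal E)=0$, which proves (a).

In (b), the partial derivatives of $F$ form a basis of the span of the $T_j^q$. The Euler sequence therefore gives an exact sequence
$$0\to\mathcal O\to\mathcal E\to\varphi^*\mathcal T_X\to0.$$
Hence $H^1(\mathcal E(-1))\cong H^1(\varphi^*\mathcal T_X\otimes\mathcal O(-1))$, which gives the equivalence. If $\varphi$ is generating and $q\nmid e$, then all $e-qc_a>0$. So $\mathcal E$ and its quotient are ample. ∎

Appending a zero coordinate keeps a tuple generating. Hence $e(q,i+1)\le e(q,i)$.

## 3. The lower bound

*Proof of Theorem 1(a).* Let $\varphi$ be a free curve of degree $e=mq+r$ on $X_{q,i}$, and put $N=q+i+1$. By Lemma 4 the tuple is generating. So $m\ge1$, and the space
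$$\Sigma=\Big\{h\in S_{m-1}^N:\sum_j\varphi_jh_j=0\Big\}$$
has dimension $s=Nm-(e+m)=im-r$.

Following Cheng, write $\varphi_j=\sum_{a=0}^{q-1}t^ah_{aj}^q$, where $h_{aj}\in S_m$ for $a\le r$ and $h_{aj}\in S_{m-1}$ for $a>r$. Then
$$0=\sum_j\varphi_j^{q+1}=\sum_{a=0}^{q-1}t^a\Big(\sum_j\varphi_jh_{aj}\Big)^q .$$
The elements $1,t,\dots,t^{q-1}$ are linearly independent over $\mathbf k(u)$. So $h_a=(h_{aj})_j$ lies in $\Sigma$ for every $a>r$.

Choose a basis $g_1,\dots,g_s$ of $\Sigma$. For $a>r$ write $h_a=\sum_bc_{ab}g_b$, and put $P_b=\sum_{a>r}c_{ab}^qt^a$. Then
$$\varphi_j=\sum_{a\le r}t^ah_{aj}^q+\sum_{b=1}^sP_b\,g_{bj}^q.$$
Consequently every $\varphi_jS_{m-1}$ lies in the $\mathbf k(u)$-span of the $r+m+sm$ polynomials
$$t^a\quad(0\le a<r+m),\qquad\qquad t^aP_b\quad(0\le a<m,\ 1\le b\le s).$$
Since $\varphi$ is generating, this span contains $1,t,\dots,t^{q-1}$. Therefore $q\le r+m+m(im-r)$, as claimed. ∎

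In particular $q\le im^2+m<i(m+\frac12)^2$, so $m>\sqrt{q/i}-\frac12$. This gives all the lower bounds in Theorem 1.

*Proof of Corollary 3.* Choose $q$ with $2q\le Y<2pq$. For $1\le i\le q^{3-2\theta}/(16A^2)$, the dimension $n=q+i-1$ is less than $2q$, and
$$E(n)\ge e(q,i)>4Aq^\theta-q/2>A(2q)^\theta>An^\theta.\qquad∎$$

## 4. An explicit very free curve

We prove Theorem 2. By Lemma 4 it suffices to treat $i=1$. The curve is the image of a line on the Fermat hypersurface of degree $q^3+1$ under a power map. Such maps between Fermat hypersurfaces are a classical tool, used for example in [Co].

Choose distinct $z_0,\dots,z_{q+1}\in\mathbf F_{q^3}$. Put $\Delta_j=\prod_{l\ne j}(z_j-z_l)$, choose $c_j$ with $c_j^{q+1}=\Delta_j^{-1}$, and set
$$\varphi_j=c_j(t-z_j)^{q^2-q+1}.$$
By Lagrange interpolation, $\sum_jP(z_j)/\Delta_j=0$ whenever $\deg P\le q$. Since $q\ge2$,
$$\sum_j\varphi_j^{q+1}=\sum_j\frac{(t^{q^3}-z_j)(t-z_j)}{\Delta_j}=0.$$

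The degree is $(q-1)q+1$. By Lemma 4, it remains to show that $\sum\varphi_jS_{q-2}=S_{q^2-1}$. Write $\varphi_j=c_j(t-z_j)v_j$, where
$$v_j=(u-z_j^q)^{q-1}=\sum_{b=0}^{q-1}z_j^{qb}u^{q-1-b}.$$
Let $\Lambda$ be a linear functional on $S_{q^2-1}$ that kills every $\varphi_jS_{q-2}$. Then there are scalars $\mu_j$ with $\Lambda(fv_j)=\mu_jf(z_j)$ for all $f\in S_{q-1}$.

Fix $a\in\{0,1\}$, and put $D_j=\Delta_j/(z_j-z_a)$ for $j\ne a$. Up to a scalar, the only linear relation among the $q+1$ evaluations $f\mapsto f(z_j)$, $j\ne a$, on $S_{q-1}$ is
$$\sum_{j\ne a}f(z_j)/D_j=0 .$$
Taking $f=t^b$ and raising to the $q$-th power shows that $\sum_{j\ne a}v_j/D_j^q=0$. Hence $\sum_{j\ne a}\mu_jf(z_j)/D_j^q=0$ for all $f\in S_{q-1}$. By uniqueness of the relation, there is a scalar $\kappa_a$ with
$$\mu_j=\kappa_a\Big(\frac{\Delta_j}{z_j-z_a}\Big)^{q-1}\qquad(j\ne a).$$

Compare $a=0$ with $a=1$. The polynomial $\kappa_0(z-z_1)^{q-1}-\kappa_1(z-z_0)^{q-1}$ has the $q$ roots $z_2,\dots,z_{q+1}$, so it is zero. Evaluating at $z_0$ and $z_1$ gives $\kappa_0=\kappa_1=0$. Thus all $\mu_j=0$.

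By Vandermonde, the $v_j$ span the polynomials in $u$ of degree less than $q$. So the products $fv_j$ span $S_{q^2-1}$, and $\Lambda=0$. ∎

## 5. The exact value for square $q$

In this section and the next we construct curves of degree $mq$, with $m\le q$. Put
$$W_1=S_{m-1}+uS_{m-1},\qquad W=\operatorname{span}\{t^ku^l:0\le k<m,\ 0\le l\le m\}.$$
The quotient $S_{q+m-1}/W_1$ has basis $t^m,\dots,t^{q-1}$.

**Lemma 5.** *Let $H_0,\dots,H_{m-1}$ be a basis of $S_{m-1}$. Let $J_0,\dots,J_{m-1}$ be subspaces with $J_l+W_1=S_{q+m-1}$. Then $W+\sum_lH_l^qJ_l=S_{mq+m-1}$.*

*Proof.* The $H_l^q$ span the same space as $1,u,\dots,u^{m-1}$, and $H_l^qW_1\subset W$. So the sum contains
$$\sum_lH_l^qS_{q+m-1}=\sum_lu^lS_{q+m-1}=S_{mq+m-1}.\qquad∎$$

The next lemma deforms a curve on a singular hypersurface to a free curve on a smooth one.

**Lemma 6.** *Let $F_1,F_2$ be nondegenerate forms in disjoint sets of $N_1$ and $N_2$ variables. Suppose that $(\varphi,\psi)\in S_e^{N_1}\times S_e^{N_2}$ is generating, that $F_1(\varphi)=0$, and that $F_2(\psi)\in\sum_j\varphi_j^qS_e$. Then $\{F_1+\delta F_2=0\}$ has a free curve of degree $e$ for some $\delta\ne0$.*

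*Proof.* For $a=1,2$, let $\langle v,v'\rangle_a=\sum b_{jl}v_j^qv'_l$, where $(b_{jl})$ is the matrix of $F_a$. Define $G:\mathbf A^1\times S_e^{N_1}\times S_e^{N_2}\to S_{(q+1)e}$ by
$$G(\delta,v,v')=\langle\varphi,v\rangle_1+\delta^{q-1}\langle v,\varphi+\delta v\rangle_1+F_2(\psi+v').$$
Then $\delta G=F_1(\varphi+\delta v)+\delta F_2(\psi+v')$.

By the hypothesis on $F_2(\psi)$, there is $v_0$ with $G(0,v_0,0)=0$. At this point, the differential of $G$ in the last two arguments is
$$(v,v')\mapsto\langle\varphi,v\rangle_1+\langle\psi,v'\rangle_2.$$
It is surjective by Lemma 4(a). So $\{G=0\}\to\mathbf A^1$ is smooth, and hence open, near $(0,v_0,0)$.

The tuple $(\varphi+\delta v,\psi+v')$ is generating on an open neighbourhood of this point. That neighbourhood therefore contains a zero of $G$ with $\delta\ne0$, and Lemma 4(b) applies. ∎

*Proof that $e(q,1)\le mq$ when $q=m^2$.* Put
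$$c_0=c_m=0,\qquad c_1=1-t^{q-1},\qquad c_j=t^{(j-1)(m+1)}\quad(2\le j<m).$$
For $0\le j<m$, let $a_j=c_j-tc_{j+1}\in S_q$. Telescoping gives
$$\sum_{j<m}t^ja_j=0,\qquad c_j=\sum_{l\ge j}t^{l-j}a_l,\qquad t^jc_j=-\sum_{l<j}t^la_l.$$

Let $J=\sum_ja_jS_{m-1}$. The second identity shows that $t^kc_j\in J$ for $0\le k\le j$, and the third shows it for $j\le k\le m$. So $J$ contains every $c_jS_m$. In particular it contains
$$t^{m+1},\dots,t^{q-2},\qquad 1-t^{q-1},\qquad t^k-ut^{k-1}\quad(1\le k\le m).$$
It follows that $J+W_1=S_{q+m-1}$.

Take $\varphi_{jl}=a_ju^l$ for $0\le j,l<m$, and $\psi=(1,u^m)$. Let
$$V=\sum_{l<m}u^lJ+S_{m-1}+u^mS_{m-1}.$$
Modulo $V$, a monomial $t^ku^l$ of $W$ is congruent to $t^{k+l}$ if $k+l<m$, and to $t^{k+l-m}u^m$ otherwise. Hence $W\subset V$. By Lemma 5 with $H_l=t^l$, the tuple $(\varphi,\psi)$ is generating.

Let $F_1=\sum_{j,l}T_{jl}^qT_{lj}$ and $F_2=Y^qZ-Z^qY$. Then
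$$F_1(\varphi)=\sum_la_lu^{ql}\Big(\sum_jt^ja_j\Big)^q=0.$$
Since $a_0=u-t$, we also have
$$F_2(\psi)=(t^m-u^m)^q=-\sum_lu^{m-1-l}\varphi_{0l}^q.$$
There are $m^2+2=q+2$ variables. So Lemma 6 gives a free curve of degree $mq$ on $X_{q,1}$. This completes the proof of Theorem 1(b). ∎

## 6. The general construction

For general $q$, the coordinates will be products $a_jH_l^q$ indexed by a symmetric set of pairs $(j,l)$. We first construct suitable index sets.

### 6.1 Patterns

Let $\Omega=\{0,\dots,m-1\}$. A *pattern* is a partition of $\Omega$ into *parts* of size at least $2$, together with a symmetric relation on the parts, called being *neighbours*. A part may be its own neighbour. We require all parts to have the same number of neighbours, called the *valency*.

For $l\in\Omega$, the *row* $\Omega_l$ is the union of the parts that are **not** neighbours of the part containing $l$. Thus $j\in\Omega_l$ if and only if $l\in\Omega_j$.

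Given an integer $x$, say that a part has *type I* if its neighbours have total size $x$, and *type II* if they have total size $x-1$. An element has the type of its part. So $|\Omega_l|=m-x$ if $l$ has type I, and $|\Omega_l|=m-x+1$ if $l$ has type II. A part is *$\tau$-pure* if all its neighbours have type $\tau$.

**Lemma 7.** *Let $x=7d$ with $d\ge42$. Let $m=m_{\rm I}+m_{\rm II}$ with $m_{\rm I},m_{\rm II}\ge107x$. There is a pattern of valency $d$, with all parts of size at least $6$, such that for both types $\tau$:*

- *exactly $m_\tau$ elements have type $\tau$;*
- *every part of type $\tau$ has a $\tau$-pure neighbour.*

*Proof.* Put $s_1=\dots=s_{d-1}=6$ and $s_d=d+5$, so that $\sum s_a=x-1$. We take a disjoint union of components of three kinds.

(1) Take $K\ge d$ parts of size $7$, indexed by $\mathbf Z/K$. Let $a$ and $b$ be neighbours when $a+b\in\{1,\dots,d\}$ modulo $K$. This gives $7K$ elements, all of type I.

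(2) Take $d$ parts of sizes $s_1,\dots,s_d$, each a neighbour of all $d$ of them. This gives $x-1$ elements, all of type II.

(3) Fix $0\le g\le d-1$. For $1\le a\le d$, take parts $A_a,B_a$ of size $7$ and $C_a,D_a$ of size $s_a$. The neighbouring pairs are:

- $(A_a,B_b)$ and $(C_a,D_b)$ for $a\ne b$;
- $(B_a,B_a)$ and $(D_a,D_a)$ for all $a$;
- $(A_a,C_a)$ for $a\le g$;
- $(A_a,A_a)$ and $(C_a,C_a)$ for $a>g$.

In (3), the parts of type I are all the $B_a$, the $A_a$ with $a>g$, and the $C_a$ with $a\le g$. The other parts have type II. So there are $2x-g$ elements of type I and $2(x-1)+g$ of type II.

The purity condition is clear in (1) and (2). In (3), every $A_a$ is I-pure and every $C_a$ is II-pure. Each part of type I neighbours some $A_a$, and each part of type II neighbours some $C_a$.

Since $7$ and $x-1$ are coprime, we can choose $0\le G<7(x-1)$ with
$$G\equiv m_{\rm II}\pmod{x-1},\qquad G\equiv-m_{\rm I}\pmod7.$$
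As $G\le49d-8\le50(d-1)$, there are fifty components of kind (3) whose parameters $g$ add up to $G$.

The number of type I elements still needed is $m_{\rm I}-100x+G$. This is a multiple of $7$ and at least $7d$, so one component of kind (1) supplies them. The number of type II elements still needed is $m_{\rm II}-100(x-1)-G$. This is a nonnegative multiple of $x-1$, so components of kind (2) supply them. ∎

### 6.2 Two spaces of relations

For $0\le w<m$, define subspaces of $W_1$ by
$$R_{\rm I}=\operatorname{span}\{t^{k+w}-ut^k:0\le k<m-w\},$$
$$R_{\rm II}=\operatorname{span}\big(\{t^k:w\le k<m\}\cup\{ut^k:0\le k<m-w\}\cup\{t^k-ut^{k+m-w}:0\le k<w\}\big).$$

**Lemma 8.** *There is a function $\tau:\Omega\to\{{\rm I},{\rm II}\}$, taking the value ${\rm II}$ exactly $w+1$ times, such that $\sum_lu^lR_{\tau(l)}=W$.*

*Proof.* Put $y_0=0$. For $l=0,\dots,m-1$, define:

- $\tau(l)={\rm I}$ and $y_{l+1}=y_l-w$, if $y_l>w$;
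- $\tau(l)={\rm II}$ and $y_{l+1}=y_l+m-w$, if $y_l\le w$.

For $l\ge1$ we have $1\le y_l\le m$ and $y_l\equiv-lw\pmod m$. Hence $y_m=m$. If II occurs $n$ times, then $y_m=nm-mw$, so $n=w+1$.

Let $V=\sum_lu^lR_{\tau(l)}$, a subspace of $W$. We first show that $t^ku^l\in V$ for $0\le k<y_l$, by ascending induction on $l$. This is vacuous for $l=0$. Let $0\le k<y_{l+1}$.

- If $\tau(l)={\rm I}$, then $t^ku^{l+1}\equiv t^{k+w}u^l$ modulo $V$, and $k+w<y_l$.
- If $\tau(l)={\rm II}$ and $k<m-w$, then $t^ku^{l+1}\in V$ directly.
- If $\tau(l)={\rm II}$ and $k\ge m-w$, then $t^ku^{l+1}\equiv t^{k-m+w}u^l$, and $k-m+w<y_l$.

Next we show that $t^ku^l\in V$ for $y_l\le k<m$, by descending induction on $l$. This is vacuous for $l=m$. Let $l<m$ and $y_l\le k<m$.

- If $\tau(l)={\rm I}$, then $t^ku^l\equiv t^{k-w}u^{l+1}$, and $k-w\ge y_{l+1}$.
- If $\tau(l)={\rm II}$ and $k\ge w$, then $t^ku^l\in V$ directly.
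- If $\tau(l)={\rm II}$ and $k<w$, then $t^ku^l\equiv t^{k+m-w}u^{l+1}$, and $k+m-w\ge y_{l+1}$. ∎

### 6.3 The curves

**Proposition 9.** *Let $x=7d$ with $d\ge42$. Suppose that*
$$q+i=(m-x+\beta_2+\dots+\beta_i)\,m+w,\qquad w+1\ge107x,\qquad m-w-1\ge107x .$$
*If $i\ge2$, suppose also that $m$ is even and that each $\beta_s$ is an even integer in $[2,m]$. Then $X_{q,i}$ has a free curve of degree $mq$.*

*Proof.* Put $L=m-x+\sum\beta_s$, so that $q+i=Lm+w$. The hypotheses imply $m-x\ge5$ and $q>4m+w$.

**Step 1: patterns.** We use $i$ patterns on $\Omega$, indexed by $s=1,\dots,i$, with rows $\Omega^s_l$ and valencies $d_s$.

The first pattern comes from Lemma 7 with $m_{\rm II}=w+1$. Label its elements so that $l$ has the type $\tau(l)$ of Lemma 8. Types and purity always refer to this pattern.

For $s\ge2$, take $m/2$ parts of size $2$, indexed by $\mathbf Z/(m/2)$, and put $d_s=(m-\beta_s)/2$. Let $a$ and $b$ be neighbours when $a+b\in\{1,\dots,d_s\}$ modulo $m/2$. Every row of this pattern has $\beta_s$ elements. Thus
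$$\sum_{s,l}|\Omega_l^s|=Lm+w+1=q+i+1.\tag{1}$$

In every part of every pattern, mark two elements, called its *core*. In each part $\pi$ of the first pattern, mark four further elements $\pi(1),\dots,\pi(4)$. For each pattern, choose distinct scalars $\xi_\pi\in\mathbf k^\times$ indexed by its parts.

**Step 2: the polynomials $H_l$.** Choose a basis $H_0,\dots,H_{m-1}$ of $S_{m-1}$, consisting of pairwise coprime polynomials of degree $m-1$, such that
$$\sum_lH_l^qR_{\tau(l)}=W.\tag{2}$$
This is possible because each requirement is a nonempty open condition on $S_{m-1}^m$. For (2), the left side always lies in $W$, and Lemma 8 gives equality at $H_l=t^l$. Coprimality gives
$$H_jS_b+H_{j'}S_b=S_{b+m-1}\qquad(j\ne j',\ b\ge m-2).\tag{3}$$

**Step 3: auxiliary polynomials.** Put $n_{\rm I}=1$ and $n_{\rm II}=4$. Define elements of $S_q$ by
$$f_{{\rm I},1}=u-t^w,\qquad (f_{{\rm II},1},\dots,f_{{\rm II},4})=(t^w,\ t^{q-w},\ 1-t^{2m},\ t^{m+w}-u).$$
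Let $U_\tau=\sum_{c\le n_\tau}f_{\tau,c}S_{m-1}$. Then $R_\tau\subset U_\tau$. This is immediate except for the last family of generators of $R_{\rm II}$, where
$$t^k-ut^{k+m-w}=t^kf_{{\rm II},3}+t^{k+m-w}f_{{\rm II},4}\qquad(0\le k<w).$$
Reducing the products $t^kf_{\tau,c}$ modulo $W_1$ shows that $U_\tau+W_1$ contains every monomial of $S_{q+m-1}$ whose exponent lies outside the interval $\Gamma_\tau$, where
$$\Gamma_{\rm I}=[m+w,\ q-1],\qquad\Gamma_{\rm II}=[3m,\ q-w-1].$$

**Step 4: an affine space of solutions.** Consider families $(a^s_j)$ of elements of $S_q$, with $1\le s\le i$ and $j\in\Omega$. For a part $\pi$ of pattern $s$, put $Z_\pi=\sum_{j\in\pi}a_j^sH_j$. Write $\tau'$ for the type other than $\tau$. Let $\mathcal A$ be the set of families satisfying
$$\sum_{\pi\text{ in pattern }s}\xi_\pi^bZ_\pi=0\qquad(1\le s\le i,\ 0\le b\le d_s),\tag{4}$$
$$\sum_{\pi\ \tau'\text{-pure}}a^1_{\pi(c)}=f_{\tau,c}\qquad(\tau\in\{{\rm I},{\rm II}\},\ 1\le c\le n_\tau).\tag{5}$$
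These equations are affine-linear. Step 5 will show that $\mathcal A$ is nonempty, so it is an affine space.

For $j$ in a part $\pi$ of pattern $s$, put $b^s_{jl}=\prod_\rho(\xi_\pi-\xi_\rho)$, where $\rho$ runs over the neighbours of the part containing $l$. This is nonzero exactly when $j\in\Omega^s_l$. It is a polynomial of degree $d_s$ in $\xi_\pi$, so (4) gives
$$\sum_{j\in\Omega_l^s}b^s_{jl}a^s_jH_j=0\qquad\text{for all }s,l.$$

Take a variable $T^s_{jl}$ for each $s$, $l$ and $j\in\Omega_l^s$, and put
$$F=\sum_{s,l}\ \sum_{j\in\Omega_l^s}(b^s_{jl}T^s_{jl})^q\,T^s_{lj},\qquad\varphi^s_{jl}=a^s_jH_l^q\in S_{mq}.$$
The matrix of $F$ has exactly one nonzero entry in each row and column, so $F$ is nondegenerate. By (1), it defines $X_{q,i}$. At every point of $\mathcal A$,
$$F(\varphi)=\sum_{s,l}a^s_lH_l^{q^2}\Big(\sum_{j\in\Omega^s_l}b^s_{jl}a^s_jH_j\Big)^q=0.$$

Put $J_l=\sum_s\sum_{j\in\Omega^s_l}a^s_jS_{m-1}$. Then $\sum\varphi^s_{jl}S_{m-1}=\sum_lH_l^qJ_l$.

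If $l$ has type $\tau$, then every $\tau'$-pure part lies in $\Omega_l^1$. So (5) gives $J_l\supset U_\tau\supset R_\tau$, and (2) gives $\sum_lH_l^qJ_l\supset W$. By Lemmas 4 and 5, it now suffices to find a point of $\mathcal A$ at which
$$J_l+W_1=S_{q+m-1}\tag{6}$$
for every $l$. Each of these conditions is open, and an affine space is irreducible. **So it suffices to satisfy (6) for one $l$ at a time.**

**Step 5: one row at a time.** Fix $l$, of type $\tau$. In each pattern $s$, choose a part $\pi_s\subset\Omega_l^s$. Take $\pi_1$ to be $\tau'$-pure; such a part exists because the type $\tau'$ occurs. In the first pattern, also choose a $\tau$-pure neighbour $\pi_0$ of the part containing $l$. Thus $\pi_0$ is disjoint from $\Omega_l^1$.

Call a pair $(s,j)$ with $j\in\Omega_l^s$ *unconstrained* unless $j$ is in the core of $\pi_s$, or $s=1$ and $j\in\{\pi_1(1),\dots,\pi_1(n_\tau)\}$.

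We claim that arbitrary values $a^s_j\in S_q$ at the unconstrained pairs extend to a point of $\mathcal A$. Proceed as follows.

1. Set all non-core entries outside the rows $\Omega_l^s$ to zero, except those at $\pi_0(1),\dots,\pi_0(n_{\tau'})$.
2. Solve the equations (5) for $\tau$ using the entries at the $\pi_1(c)$. Solve those for $\tau'$ using the entries at the $\pi_0(c)$. The two systems involve disjoint sets of parts, and no core entries.
3. In pattern $s$, only the cores of $d_s+1$ parts remain undetermined: $\pi_s$ and the neighbours of the part containing $l$. By Vandermonde, (4) amounts to prescribing $Z_\pi\in S_{q+m-1}$ for these parts. By (3) with $b=q$, their core entries can be chosen to give these values.

This proves the claim.

The number of unconstrained pairs is $n=L-2i-1$ if $\tau={\rm I}$, and $n=L-2i-3$ if $\tau={\rm II}$. The intervals $\Gamma_{\rm I}$ and $\Gamma_{\rm II}$ contain $(L-1)m-i$ and $(L-3)m-i$ integers respectively. In both cases
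$$|\Gamma_\tau|=nm+i(2m-1).$$
Partition $\Gamma_\tau$ into $n$ intervals of the form $[\gamma,\gamma+m-1]$ and $i$ intervals $[\gamma_s,\gamma_s+2m-2]$. Assign the $n$ monomials $t^\gamma$ to the unconstrained pairs, and extend to a point of $\mathcal A$.

For each $s$, let $\{j,j'\}$ be the core of $\pi_s$, and add $\lambda t^{\gamma_s}(H_{j'},-H_j)$ to $(a^s_j,a^s_{j'})$, where $\lambda\in\mathbf k^\times$. The entries remain in $S_q$, and neither the $Z_\pi$ nor the equations (5) are affected. So the point stays in $\mathcal A$.

In computing $J_l$, we may divide these core entries by $\lambda$. The resulting generators depend polynomially on $1/\lambda$. At $1/\lambda=0$, the core of $\pi_s$ contributes $t^{\gamma_s}S_{2m-2}$, by (3). The other entries are unchanged, and contribute $U_\tau$ and all the spaces $t^\gamma S_{m-1}$.

By Step 3, these spaces together with $W_1$ span $S_{q+m-1}$. Spanning is an open condition, so (6) holds for all but finitely many $\lambda$. ∎

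## 7. The upper bound in Theorem 1

It remains to choose parameters in Proposition 9 with $m=\sqrt{q/i}+O(1)$. We make no attempt to optimize constants.

### 7.1 Index one

If $q<10^{12}$, Theorem 2 gives $e(q,1)\le q^2<10^{12}q$. So assume $q\ge10^{12}$, and put
$$\sigma=\big\lfloor2\sqrt{q+1+10^5}\big\rfloor,\qquad\Delta=q+1-\sigma^2/4 .$$
Then $-10^5\le\Delta<\sigma/2+1/4-10^5$.

Choose $x\equiv\sigma\pmod2$, taking $x\in\{434,441\}$ if $\Delta\ge0$ and $x\in\{994,1001\}$ if $\Delta<0$. Each of these values is $7d$ with $d\ge42$. Put
$$m=\frac{\sigma+x}2,\qquad w=q+1-m(m-x)=\Delta+\frac{x^2}4.$$

- If $\Delta\ge0$, then $w\ge x^2/4\ge107x$, and $m-w-1>10^5-x^2/4>107x$.
- If $\Delta<0$, then $w\ge x^2/4-10^5>107x$. Also $w<x^2/4$ and $m>10^6$, so $m-w-1>107x$.

Proposition 9 applies and gives
$$e(q,1)\le mq\le q^{3/2}+501q .$$

### 7.2 Higher index

Let $i\ge2$ and $\mu=\sqrt{q/i}$. Put $M=33000$, $h=302$ and $C_0=16Mh^2$. Assume first that $\mu\ge\mu_0$, where $\mu_0$ is a sufficiently large absolute constant.

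We will find an even $m\in[\mu+h,\ \mu+C_0+2]$ and an integer $i'\in[2,i]$ such that the division with remainder $q+i'=Lm+w$ satisfies
$$M\le w\le m-M,\qquad m+2i'\le L\le i'm-301.\tag{7}$$

Suppose this is done. Choose $x\in\{294,301\}$ so that $L-m+x$ is even. This number lies in $[2(i'-1),\ (i'-1)m]$, so it is a sum of $i'-1$ even integers in $[2,m]$. Since $M>107x+1$, Proposition 9 gives
$$e(q,i)\le e(q,i')\le mq\le(\mu+C_0+2)q.\tag{8}$$

For any $m$ and $i'$ in the stated ranges, and for $\mu_0$ large,
$$L\le\frac{i(\mu^2+1)}m\le i\mu,\qquad L>\frac{i\mu^2}m-1\ge\frac34im\ge m+2i.$$
So (7) follows once we arrange $M\le w\le m-M$ and $i'm\ge i\mu+301$.

*Case 1: $i\le\mu/(4h^2)$.* Take $i'=i$. Then $i'm\ge i\mu+301$ holds automatically. Let $m_1$ be the even integer in $[\mu+2h,\mu+2h+2)$, and put $g(y)=(q+i)/y$. The second difference
$$D=g(m_1-h)-2g(m_1)+g(m_1+h)=\frac{2h^2i(\mu^2+1)}{m_1(m_1^2-h^2)}$$
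satisfies, for $\mu_0$ large,
$$\frac{4M}\mu<\frac{h^2i}\mu\le D\le\frac{2h^2i}\mu\le\frac12.$$
So $D$ has distance more than $4M/\mu$ from $\mathbf Z$. Hence, for some $m\in\{m_1-h,\,m_1,\,m_1+h\}$, the distance from $g(m)$ to $\mathbf Z$ is at least $M/\mu\ge M/m$. This $m$ is even, and $M\le w\le m-M$.

*Case 2: $i>\mu/(4h^2)$.* For $\mu_0$ large we have $i\ge8M$. Let $m$ be the even integer in $[\mu+C_0,\mu+C_0+2)$. Only $2M-1$ residues modulo $m$ violate $M\le w\le m-M$. So some $i'\in[i-2M,\,i]$ satisfies this condition. Moreover,
$$i'm\ge i\mu-2M\mu+\tfrac34iC_0>i\mu+M\mu>i\mu+301.$$

This proves (8) whenever $\mu\ge\mu_0$.

Finally, suppose $\mu<\mu_0$. If $q<2\mu_0^2$, Theorem 2 gives $e(q,i)\le q^2\le2\mu_0^2q$. Otherwise put $i_0=\lfloor q/\mu_0^2\rfloor$. Then $2\le i_0\le i$ and $\mu_0\le\sqrt{q/i_0}\le2\mu_0$, so (8) gives
$$e(q,i)\le e(q,i_0)\le(2\mu_0+C_0+2)q.$$
All constants are absolute, and Theorem 1 is proved. ∎
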